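# Metal-insulator transition in 2D: a weak-coupling critical point from interactions and disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find a quantum critical point of disordered electrons with Coulomb interactions in exactly two dimensions, which can be studied in a controlled expansion. The small parameter is $1/M$, where $M$ is the number of degenerate flavors (spins and valleys). The fixed point is created by rescattering in the Cooper channel, which the existing large-$M$ theory omits, and it has one relevant direction. Without spin-orbit scattering, the critical conductance is $(3/\pi)(2-\sqrt3)M^2e^2/h$ and the exponents are $\nu=0.377M$ and $z=2+1.244/M$, to leading order. With spin-orbit scattering they are $(3/\pi)(2+\sqrt3)M^2e^2/h$, $10.4M$ and $2-0.089/M$. On one side of the transition the conductance falls until the expansion ends. On the other side it grows, leading to a metal in the first case and to an attractive Cooper amplitude in the second. Besides the Coulomb repulsion, the critical point requires an attraction between spin or current densities. We also give the scaling with temperature and Zeeman energy, and the specific heat.

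---

Since the experiments of Kravchenko et al. [1], many 2D systems have been found to change from insulating to metallic behavior as the carrier density is raised. A Zeeman energy $\omega_H$ suppresses the metallic behavior. Whether these observations reflect a quantum phase transition is still debated - see e.g. [2].

Kastrinakis [3] proposed that Coulomb interactions and weak spin-orbit disorder drive the transition, through strong spin-density correlations. His transition temperature comes from a pole of the particle-hole ladder at a positive Matsubara energy, which is then displaced by a phenomenological parameter. That treatment gives no critical exponents, and it leaves the limit $T\to0$ open.

The systematic approach to this limit is the scaling theory of Finkel'stein [4] and Castellani et al. [5], reviewed in [6]. It is an expansion in the resistance. Punnoose and Finkel'stein [7] carried it to two loops for infinitely many valleys, and found a metal-insulator fixed point. There, one-loop and two-loop terms balance each other, so no parameter suppresses the higher loops. Burmistrov et al. [8] included the Cooper channel for one valley. With spin-orbit scattering their equations have a fixed point at the conductance $(3/\pi)e^2/h$, at the edge of their validity. Nosov et al. [9] obtained a metal for a system tuned to a ferromagnetic critical point. To our knowledge, no fixed point for the 2D Coulomb transition has been found at parametrically small resistance.

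Here we obtain such a fixed point. We work within perturbative scaling theory and assume, as usual, that it is renormalizable. We do not describe the insulating state. As is customary, we identify it with a flow to strong coupling in which the conductance keeps falling.

We consider $M$ flavors of carriers, which see the same disorder and are not mixed by it. Time reversal is preserved. We treat two cases together:

- $s=-1$: there is no spin-orbit scattering, and $M$ counts spins and valleys.
- $s=+1$: there is spin-orbit scattering with rate $\tau_S^{-1}$, we look at lengths beyond $\sqrt{D\tau_S}$, and $M$ counts valleys.

With $D$ the diffusion constant and $N_F$ the density of states per flavor ($\hbar=1$), we set

$$\sigma=\pi^2N_FD,\qquad g=\frac{2M\sigma}{\pi}. \tag{1}$$

Then $g$ is the total conductance in units of $e^2/h$.

The carriers interact through the Coulomb potential and through short-range forces, all of strength $O(1/M)$, which act between densities summed over flavors. The diffusive theory contains the frequency renormalization $Z$ and three amplitudes [4,6]. The singlet amplitude is fixed at $\gamma_s=-1$ by the long range of the Coulomb interaction. The amplitude $\gamma_t$ acts in the other $M^2-1$ particle-hole channels, and $\gamma_c$ acts in the $M(M+s)/2$ Cooper channels. Both are positive for repulsion. We define

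$$\theta=M\gamma_t,\qquad\theta_c=M\gamma_c,\qquad\theta_\pm=\frac{\theta\pm\theta_c}{2}. \tag{2}$$

The combination $\theta_+$ comes from forces between densities that are even under time reversal, such as charge. The combination $\theta_-$ comes from forces between odd densities, such as spin or current.

In Appendices A and B we derive the flow with $y=\ln(L/l)$, $l$ being the mean free path:

$$\frac{d\sigma}{dy}=\frac s2+\theta_+, \tag{3a}$$

$$\frac{d\theta_+}{dy}=\frac{1-s\theta_+}{2\sigma}-\frac{\theta_c^2}{M}, \tag{3b}$$

$$\frac{d\theta_-}{dy}=\frac{\theta_-(s+2\theta_c)}{2\sigma}+\frac{\theta_c^2}{M}, \tag{3c}$$

$$\frac{d\ln Z}{dy}=\frac{\theta_+}{\sigma}. \tag{3d}$$

Here $\theta_c=\theta_+-\theta_-$. With $\eta=\max(1/\sigma,1/M)$, the omitted terms are $O(\eta)$ in eq. (3a) and $O(\eta^2)$ in the others.

The terms $\theta_c^2/M$ are the BCS rescattering. If we drop them, $\theta_-$ decouples, and for $s=-1$ we recover the one-loop part of the equations of [7] for $\theta+\theta_c$. This is legitimate for $M\to\infty$ at fixed $\sigma$. However, for $\sigma\sim M$ the rescattering is as large as the one-loop terms, and eq. (3c) is needed to close the system.

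The competition of rescattering and disorder is known from Finkel'stein's work on superconducting films [10]. Here it stops the flow of *all* the couplings. As in the gauge theories of Banks and Zaks [11], two small terms of different origin balance at weak coupling.

Indeed, in the variables $\sigma/M$ and $y/M$, eqs. (3a)-(3c) do not contain $M$, and every omitted term is $O(1/M)$. A nondegenerate fixed point therefore survives the higher orders, with relative corrections $O(1/M)$.

Eq. (3a) requires $\theta_+=-s/2$, and then eq. (3b) gives $\theta_c^2/M=3/(4\sigma)$. Since now $s+2\theta_c=-2\theta_-$, eq. (3c) becomes $\theta_-^2=3/4$. The root with a repulsive Cooper amplitude is

$$\theta_+^*=-\frac s2,\qquad\theta_-^*=-\frac{\sqrt3}{2},\qquad\theta_c^*=\frac{\sqrt3-s}{2},\qquad\sigma^*=\frac32(2+s\sqrt3)M. \tag{4}$$

Small deviations from this point grow as $e^{\Lambda y/\sigma^*}$, where - c.f. Appendix C -

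$$\Lambda^3+\Big(2\sqrt3+\frac{7s}{2}\Big)\Lambda^2-\frac{3+2\sqrt3\,s}{4}\,\Lambda-\frac{3\sqrt3}{4}=0. \tag{5}$$

For both signs of $s$ there is one positive root $\Lambda_1$, and the other two roots have negative real parts. Hence eq. (4) is a *critical point*, reached by tuning a single parameter. The exponents are $\nu=\sigma^*/\Lambda_1$ and $z=2+d\ln Z/dy$. Our main result is

$$g^*=\frac3\pi(2+s\sqrt3)M^2,\qquad\nu=\frac{3(2+s\sqrt3)}{2\Lambda_1}M,\qquad z=2+\frac{\sqrt3-2s}{3M}. \tag{6}$$

The numerical values are as follows.

| | no spin-orbit ($s=-1$) | spin-orbit ($s=+1$) |
|---|---|---|
| $\Lambda_1$ | $1.067$ | $0.538$ |
| other roots | $-0.516\pm0.975i$ | $-0.337,\ -7.16$ |
| $g^*$ | $0.256M^2$ | $3.56M^2$ |
| $\nu$ | $0.377M$ | $10.4M$ |
| $z-2$ | $1.244/M$ | $-0.089/M$ |

The condition $\gamma_s=-1$ is stable. The deviation $1+\gamma_s$ is proportional to $q/Z$, so it decays as $L^{1-z}$. For $s=-1$ the complex roots imply corrections to scaling which oscillate in $\ln T$.

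The distance from the transition is the relevant combination of the deviations from eq. (4),

$$\Delta=\begin{cases}\delta\theta_+-0.717\,\delta\theta_c+0.305\,\delta\sigma/\sigma^*,&s=-1,\\[2pt]\delta\theta_+-0.585\,\delta\theta_c+0.238\,\delta\sigma/\sigma^*,&s=+1.\end{cases} \tag{7}$$

Thus the transition can be crossed by changing the disorder alone.

In Appendix C we follow eqs. (3) beyond the linear regime, along the two trajectories which leave the fixed point.

For $\Delta<0$, $\sigma$ decreases monotonically and reaches zero at a finite $y$. In the full theory, this means that $g$ falls below any given fraction of $g^*$ if $M$ is large enough, and is still falling there. This is the insulating side. We cannot exclude that it also involves a freezing of the odd densities.

For $\Delta>0$ and $s=-1$, $\sigma$ increases without bound and the Cooper amplitude stays repulsive. The amplitude $\theta$ grows at most as $\ln\sigma$, so that $\theta/\sigma\to0$. This is the metal of [7]. At finite $M$ the calculation holds while $\theta\ll M$, i.e. up to conductances exponentially large in $M$. The known divergence of $\gamma_t$ [4,7] can intervene only there.

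For $\Delta>0$ and $s=+1$, $\sigma$ increases until $\theta_c$ changes sign, which happens at a finite $y$. With spin-orbit scattering, the conducting side therefore develops a pairing tendency, a possibility raised in [3]. We do not claim a metallic ground state in this case.

Eq. (3c) shows that the region $\theta_-\ge0$ is invariant. Forces between charge densities alone give a bare $\theta_-=0$, so at weak disorder they do not lead to this critical point. A negative $\theta_-$ is needed. With spin-orbit scattering it is supplied by a ferromagnetic exchange $-(J/M)\int\mathbf S^2$, where $\mathbf S$ is the spin density of all the valleys. Spin-density correlations then do control the transition, as suggested in [3]. Without spin-orbit scattering, an attraction between currents plays the same role. In both cases $\gamma_t^*$ and $\gamma_c^*$ are only $O(1/M)$.

At finite temperature the flow stops at the length $L_T$ given by $T\sim D/(ZL_T^2)$. The conductance leaves its critical value below the characteristic temperature

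$$T_o\sim\tau^{-1}|\Delta|^{z\nu}, \tag{8}$$

with $\tau$ the elastic time. For $s=-1$ the Zeeman energy enters the propagators as $Z(1+\gamma_t)\omega_H$, next to $Z\omega$, so it scales like $T$:

$$g=g^*\,\Phi\big(\Delta\,(T\tau)^{-1/z\nu},\ \omega_H/T\big). \tag{9}$$

For $s=+1$ the field instead gives the Cooperon a gap $\sim\omega_H^2\tau_S$. The second argument of $\Phi$ is then $\omega_H^2\tau_S/T$, up to $O(1/M)$ in the exponents.

For $s=-1$ the field freezes the half of the interaction channels which involve opposite spins. Just past this crossover, the critical system has $d\sigma/dy=-1/2+\theta_+^*/2=-1/4$. For $s=+1$ the field removes the Cooperons, leaving $d\sigma/dy=\theta^*/2=-(1+\sqrt3)/4$. In both cases it initially turns the critical curve in the insulating direction.

The specific heat is proportional to $ZT$, and the flavor susceptibility to $Z(1+\gamma_t)$. At the transition,

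$$C_V\propto T^{2/z},\qquad\chi\propto T^{2/z-1}. \tag{10}$$

Hence $C_V/T$ and $\chi$ diverge for $s=-1$, while their ratio stays finite.

Our results concern large $M$ and exact flavor symmetry. Valley mixing or splitting would cut off the scaling, as it does in [7]. Effects exponentially small in $\sigma$, such as rare regions, lie outside the expansion. For a Si MOSFET, with $M=4$, eq. (6) gives $g^*\approx4$ and $\nu\approx1.5$, but the corrections are not small there.

In summary, the Coulomb interaction, disorder and a force between spin or current densities produce a 2D quantum critical point with resistance of order $h/(M^2e^2)$. Its conductance and exponents follow from a one-loop calculation, and the higher loops are suppressed by $1/M$.

## APPENDIX A

We first obtain the flow of $\gamma_t$ for arbitrary $M$. We use the fact that $Z$ renormalizes the specific heat, while $X=Z(1+\gamma_t)$ renormalizes the flavor susceptibility [4,12]. If the energy of flavor $a$ is shifted by $h_a$, with $\sum_ah_a=0$, the free energy is

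$$F=-N_F\Big[\frac{\pi^2}{6}MZT^2+\frac X2\sum_ah_a^2\Big]. \tag{A1}$$

The one-loop correction from a momentum shell of logarithmic width $dy$ is the sum of the ring diagrams. With $E=Dq^2$, $h_{ab}=h_a-h_b$ and bosonic Matsubara energies $\omega$, the particle-hole and Cooper rings give

$$\delta F_{ph}=T\sum_{\omega>0}\int_q\Big[\ln\frac{E}{E+Z\omega}+{\sum_{ab}}'\ln\frac{E+X\omega+iXh_{ab}}{E+Z\omega+iXh_{ab}}\Big], \tag{A2}$$

$$\delta F_c=T\sum_\omega\int_q\sum_{\rm pairs}\ln\Big[\frac1{\gamma_c}+\ln\frac{E}{4\pi ZT}-{\rm Re}\,\psi\Big(\frac12+\frac{E+Z|\omega|+iXh_{ab}}{4\pi ZT}\Big)\Big]. \tag{A3}$$

The first term of eq. (A2) is the Coulomb singlet. The primed sum covers the $M^2-1$ other modes, of which $M-1$ have $h_{ab}=0$. The pairs in eq. (A3) are $a<b$ for $s=-1$ and $a\le b$ for $s=+1$. The real part arises because the pair bubble contains both signs of the fermion energy.

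The amplitudes $\gamma_t$ and $\gamma_c$ have the same normalization: in both bubbles, each allowed pair of fermion energies contributes $2\pi TZ$ times its diffusion propagator. In eq. (A3), $\gamma_c$ is the static amplitude at the momentum $q$. At $T=h=0$ the dynamic amplitude is

$$\gamma_c(\omega)=\big[\gamma_c^{-1}-\ln(1+Z|\omega|/E)\big]^{-1}.$$

The same ladder gives the BCS flow $d\gamma_c/dy=-2\gamma_c^2$.

We expand to order $T^2$ and $h^2$, using

$$T\sum_{\omega>0}G(\omega)+\frac T2G(0)=\int_0^\infty\frac{d\omega}{2\pi}G(\omega)-\frac{\pi T^2}{6}G'(0)+\dots$$

and $\int_qE^{-1}=dy/(2\pi D)$. The upper end of the frequency sums contributes only a constant.

In eq. (A2), a mode with amplitude $\gamma$ has $G'(0)=Z\gamma/E$, and so contributes $-\pi T^2Z\gamma/(6E)$. The $h^2$ term of the mode $ab$ is

$$\int_0^\infty\frac{d\omega}{2\pi}\,\frac{X^2h_{ab}^2}{2}\Big[\frac1{(E+X\omega)^2}-\frac1{(E+Z\omega)^2}\Big]=-\frac{X\gamma_th_{ab}^2}{4\pi E}. \tag{A4}$$

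In eq. (A3) we use $\psi(\frac12+x)=\ln x+1/(24x^2)+\dots$. Temperature and field then change the logarithm by

$$-\gamma_c(\omega)\,\frac{2\pi^2Z^2T^2/3+X^2h_{ab}^2/2}{(E+Z|\omega|)^2}.$$

Since $\int_0^\infty dx\,\ln(1+x)/(1+x)^2=1$, we have

$$\int_0^\infty\frac{\gamma_c(\omega)\,d\omega}{(E+Z\omega)^2}=\frac{\gamma_c+\gamma_c^2+O(\gamma_c^3)}{ZE}.$$

The boundary term has $G'(0)=-Z\gamma_c/E$. Counting both signs of $\omega$, each pair contributes

$$-\frac{\pi T^2Z}{3E}(\gamma_c+2\gamma_c^2)-\frac{X(1+\gamma_t)h_{ab}^2}{2\pi E}(\gamma_c+\gamma_c^2). \tag{A5}$$

We sum over modes, using $\sum_{a<b}h_{ab}^2=M\sum_ah_a^2$, and compare with eq. (A1). Up to terms cubic in $\gamma_c$,

$$2M\sigma\,\frac{d\ln Z}{dy}=-1+(M^2-1)\gamma_t+M(M+s)(\gamma_c+2\gamma_c^2), \tag{A6}$$

$$2M\sigma\,\frac{d\ln X}{dy}=M^2\big[\gamma_t+(1+\gamma_t)(\gamma_c+\gamma_c^2)\big]. \tag{A7}$$

The difference of these equations is

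$$2M\sigma\,\frac{d\ln(1+\gamma_t)}{dy}=1+\gamma_t-sM\gamma_c+M^2\gamma_t\gamma_c-(M^2+2sM)\gamma_c^2. \tag{A8}$$

The cubic terms dropped here are $O(1/M)$ at fixed $\theta$ and $\theta_c$. For large $M$, eq. (A6) is eq. (3d), and eq. (A8) becomes

$$\frac{d\theta}{dy}=\frac{1-s\theta_c+\theta_c(\theta-\theta_c)}{2\sigma}. \tag{A9}$$

We can compare with earlier work. For $\gamma_c=0$, eq. (A8) is the known multivalley equation [13]. For $(M,s)=(2,-1)$ and $(1,+1)$, eq. (A6) is eq. (27) of [8], where $t=1/(M\sigma)$. For $(2,-1)$, eq. (A8) agrees with eq. (20) of [8] except for the $\gamma_c^2$ term. That term vanishes here, as it does in an earlier calculation discussed in [8].

At finite $M$ this term depends on the definition of $\gamma_t$. Adding $k\gamma_c/\sigma$ to $\ln(1+\gamma_t)$ changes its flow by $-2k\gamma_c^2/\sigma$. To alter eq. (A9), however, one would need $k\propto M$, and then $\theta$ would have no large-$M$ limit at fixed $\sigma$. Our $\gamma_t$ is the physical static amplitude, which does have this limit - c.f. Appendix B. Hence eq. (A9) is unambiguous.

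As a further check, eqs. (A9) and (3d) give

$$\frac{2\sigma}{Z}\frac{d(Z\theta)}{dy}=1-s\theta_c+2\theta(\theta+\theta_c)-\theta^2-\theta_c^2.$$

The third term is the correction to the density of states on the two carrier lines. The last two terms are one and the same diagram, drawn with two diffusons and with two Cooperons. Their coefficients are equal, as they should be.

## APPENDIX B

Here we show that time reversal fixes the remaining equations in terms of eq. (A9).

Each interaction line carries a factor $1/M$, and each closed fermion loop a factor $M$. At leading order, and for a given disorder configuration, the self-energy is therefore the Hartree potential. The vertex between two open fermion lines is a single chain of bubbles $W$, of order $1/M$. This holds to all orders in $1/\sigma$.

The odd densities have zero expectation value, so the Hartree potential is even under time reversal and does not depend on the odd couplings. Consequently, $\sigma$ and $Z$ do not depend on them either. Moreover, the static response between an even and an odd density vanishes. The static chain thus splits as $W=W^++W^-$, where $W^+$ is independent of the odd couplings and $W^-$ vanishes with them.

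Let $\alpha,\beta$ be Hartree eigenstates near the Fermi level, and $\bar\alpha,\bar\beta$ their time-reversed partners. Let $O_i$ be the one-body densities, with $i$ including the position. The amplitudes $\gamma_t$ and $\gamma_c$ are, with a common normalization, the disorder averages of

$$\sum_{ij}W_{ij}\langle\beta|O_i|\alpha\rangle\langle\alpha|O_j|\beta\rangle\qquad\text{and}\qquad\sum_{ij}W_{ij}\langle\beta|O_i|\alpha\rangle\langle\bar\beta|O_j|\bar\alpha\rangle. \tag{B1}$$

For an even or odd density, $\langle\bar\beta|O|\bar\alpha\rangle=\pm\langle\alpha|O|\beta\rangle$. Therefore $\theta=\theta_++\theta_-$ and $\theta_c=\theta_+-\theta_-$, where $\theta_\pm$ is the contribution of $W^\pm$. In particular, an attractive $W^-$ gives $\theta_-<0$.

This decomposition holds at every length scale. At $M=\infty$, the flow of $\theta_+$ is thus independent of $\theta_-$, and the flow of $\theta_-$ vanishes for $\theta_-=0$. We write eq. (A9) as

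$$\frac{d\theta_+}{dy}+\frac{d\theta_-}{dy}=\frac{1-s\theta_+}{2\sigma}+\frac{\theta_-(s+2\theta_c)}{2\sigma}. \tag{B2}$$

Setting $\theta_-=0$ identifies the first term with $d\theta_+/dy$. The second term is then $d\theta_-/dy$.

For $\gamma_c=0$, the one-loop conductivity correction is [13,14]

$$M\frac{d\sigma}{dy}=\frac{sM}{2}-1-(M^2-1)f(\gamma_t), \tag{B3}$$

where $f(\gamma)=1-(1+1/\gamma)\ln(1+\gamma)=-\gamma/2+O(\gamma^2)$. At large $M$ this gives $d\sigma/dy=(s+\theta)/2$. Since $\sigma$ can depend only on $\theta+\theta_c$, eq. (3a) follows.

Finally, we collect the corrections. By the counting above, the flow functions are double series in $1/\sigma$ and $1/M$ at fixed $\theta_\pm$. At each order in $1/\sigma$, the leading coefficient is a polynomial in the amplitudes [7]. We have found the terms of order $1/\sigma$ in the flow of $\theta_\pm$.

At order $\sigma^0$ there are no fluctuation loops, and the only logarithm is the Cooper ladder. It adds $-2\theta_c^2/M$ to $d\theta_c/dy$, and nothing to $d\theta/dy$. This gives the last terms of eqs. (3b) and (3c). All other terms are of order $1/\sigma^2$, $1/(M\sigma)$ or smaller.

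## APPENDIX C

We now analyze eqs. (3). We set $S=\sigma/M$, $p=\theta_+$ and $c=\theta_c$, and denote $d/dY$ by a prime, with $Y=y/M$. Then

$$S'=p+\frac s2,\qquad p'=\frac{1-sp}{2S}-c^2,\qquad c'=\frac{1+sc+2c^2-2p(s+c)}{2S}-2c^2. \tag{C1}$$

The fixed point is $p^*=-s/2$, $c^*=(\sqrt3-s)/2$, $S^*=3/(4c^{*2})$.

In the variables $(\delta S/S^*,\delta p,\delta c)$ and the time $Y/S^*$, the linearized flow has the matrix

$$\begin{pmatrix}0&1&0\\-3/4&-s/2&-\kappa\\-3/2&-\kappa/3&\sqrt3-2\kappa\end{pmatrix},\qquad\kappa=\frac32(\sqrt3+s). \tag{C2}$$

Its characteristic equation is eq. (5). The cubic is negative at $\Lambda=0$, so it has a positive root $\Lambda_1$. For $s=-1$ it is still negative at $\Lambda=1$, so we can take $\Lambda_1>1$. The other two roots have the positive product $3\sqrt3/(4\Lambda_1)$ and the negative sum $-(2\sqrt3+7s/2)-\Lambda_1$. Hence their real parts are negative.

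The left eigenvector for $\Lambda_1$ gives eq. (7). The right eigenvector is

$$\frac{\delta S}{S^*}=\frac{\delta p}{\Lambda_1},\qquad\delta c=-\frac{3/(2\Lambda_1)+\kappa/3}{\Lambda_1+2\sqrt3+3s}\,\delta p. \tag{C3}$$

Eqs. (C1) are unchanged when the signs of $s,p,c,Y$ are all reversed. The second fixed point, with $\theta_-=+\sqrt3/2$, is the image of eq. (4) under this map. It therefore has two unstable directions.

To go beyond the linear regime, we define $u=Sp'=(1-sp)/2-c^2S$ and the open regions

$$R_+=\{S>S^*,\ p>p^*,\ 0<c<c^*,\ u>0\},$$

$$R_-=\{0<S<S^*,\ p<p^*,\ c>c^*,\ u<0\}.$$

By eq. (C3), the two trajectories leaving the fixed point start in $R_+$ and $R_-$. Flows with small $\Delta>0$ or $\Delta<0$ follow them into these regions.

In both regions, $S$ and $p$ move monotonically away from $S^*$ and $p^*$. On the faces $c=c^*$ and $u=0$, eqs. (C1) give

$$c'\big|_{c=c^*}=\frac3{2S}-\frac3{2S^*}-\frac{(s+c^*)(p-p^*)}{S}, \tag{C4}$$

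$$u'\big|_{u=0}=c\,\big[2(c^*-c)(c+c^*+s)+c\,(p-p^*)\big]. \tag{C5}$$

Since $s+c^*>0$, the flow points inward on these faces, for both regions. Thus $R_-$ is invariant, and $R_+$ can be left only through $c=0$, where

$$c'=\frac{1-2sp}{2S}. \tag{C6}$$

Below, the subscript $0$ marks a starting point inside the region, and $C$ denotes positive constants.

*The region $R_+$ for $s=-1$.* Eq. (C6) is positive, so $R_+$ is invariant. We have $S'\ge p_0-1/2>0$ and $0<p'<(1+p)/(2S)$. The solution therefore exists for all $Y$, and $S\to\infty$. Also,

$$\frac{d\ln S}{dp}>\frac{2p-1}{1+p}\ge\frac{2p_0-1}{1+p_0}.$$

Hence $\theta=2p-c$ is $O(\ln S)$, while $0<c<c^*$.

*The region $R_+$ for $s=+1$.* Here $u>0$ implies $p<1$. Suppose that the trajectory stays in $R_+$. Then $S$ grows linearly with $Y$, and $c'\le C/S-2c^2$ gives $c\to0$. But

$$\theta'=\frac{1-c+2pc-2c^2}{2S}$$

then exceeds $1/(4S)$ at large $Y$. So $\theta$ diverges, contradicting $p<1$. Hence $c$ reaches zero at a finite $Y$.

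It does so with $c'<0$. Otherwise eq. (C6) would give $p=1/2$ and $c''=-p'/S<0$, so $c$ would have been negative just before. The Cooper amplitude therefore changes sign.

*The region $R_-$.* Since $S'\le p_0-p^*<0$, the solution ends at a finite $Y_1$. Suppose that $S$ tends to a positive limit there. Then $\int|p|\,dY$ is finite, because $S'=p-p^*$ has a fixed sign. The equation for $p$ gives

$$\int^Yc^2\,dY\le C(1+|p|).$$

The equation for $c$ gives

$$c'\le C(1+|p|)\,c+Cc^2. \tag{C7}$$

The integrating factor $\exp[-C\int(1+|p|)\,dY]$ stays between two positive constants. Hence

$$c\le C\Big(1+\int^Yc^2\,dY\Big)\le C(1+|p|).$$

Inserting this in eq. (C7), we find $(\ln c)'\le C(1+|p|)$, which is integrable. So $c$ is bounded, and then so is $p$, which obeys a linear equation with bounded coefficients. The solution could then be continued past $Y_1$, a contradiction. We conclude that $S\to0$.
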